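\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\CapB}{\mathrm{Cap}}
\newcommand{\Conn}{\mathrm{Conn}}

\title[Odd Euler characteristics from pairs of points]{Aspherical $4$-manifolds of odd Euler characteristic from pairs of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of Edmonds's theorem that every odd integer $n\ge 13$ is the Euler characteristic of a closed, oriented, smooth, aspherical $4$-manifold. The proof also covers $n=11$. One piece of the manifold is the space of unordered pairs of distinct points on a surface of genus $2$, which has Euler characteristic $3$. A single circle bundle over a $3$-manifold joins it to the other pieces, which are subsets of products of surfaces.
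\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Products of surfaces and their double covers supply closed, oriented, aspherical $4$-manifolds of every non-negative even Euler characteristic.\footnote{\emph{Aspherical} means path-connected with $\pi_i=0$ for all $i\ge2$.} Odd values are harder to reach, since they force the signature to be nonzero. Edmonds \cite{Edmonds} proved that all odd values $n\ge 13$ occur. We give a short proof of his theorem which includes the further value $n=11$.

\begin{thm}[Main Theorem]\label{thm:main}
Every odd integer $n\ge 11$ is the Euler characteristic of a closed, connected, oriented, aspherical, smooth $4$-manifold $X_n$.
\end{thm}

Let $\Sigma$ be a closed surface of genus $2$. Remove a neighborhood of the diagonal from $\Sigma\times\Sigma$ and divide by the interchange of the factors. The result has $\chi=3$, and its boundary is a circle bundle over $\Sigma$ with Euler number $4$. From a second, oppositely oriented copy of $\Sigma\times\Sigma$ remove neighborhoods of two disjoint graphs of diffeomorphisms. This leaves $\chi=8$ and two circle bundles with Euler number $-2$. Because $4-2-2=0$, the three boundary components can be joined by one circle bundle over a $3$-manifold, and we obtain $\chi=3+8=11$. Product pieces raise $\chi$ in steps of $2$.

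The tools are Whitehead's theorem on aspherical unions, the homotopy sequence of a fiber bundle, and the Euler class. Section \ref{sec:blocks} lists the pieces and deduces the theorem. Sections \ref{sec:bundles}--\ref{sec:conn} construct them.

\section{Related results}

\subsection{Earlier examples}
Mumford's fake projective plane \cite{Mumford} has $\chi=3$, and covers of the Cartwright--Steger surface \cite{CS} realize all positive multiples of $3$. Hyperbolization \cite{DJ} gives odd Euler characteristics without identifying them. Di Cerbo and Golla \cite{DG} obtain examples with $\chi=3\sigma>0$ by gluing cusped complex hyperbolic surfaces to torus bundles.

\subsection{Earlier proofs}
Edmonds \cite{Edmonds} starts from a piece with $\chi=1$ bounded by a torus bundle. Most of his work goes into closing it up. This uses a factorization of the monodromy into Dehn twists, the lantern relation in genus $3$, a cobordism that changes the genus of the fiber, and the torus trick of Foozwell and Rubinstein. He also observes that his manifolds are Haken, a property we do not discuss.

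A preprint of Capovilla \cite{Capovilla} states the stronger result that $\chi=\sigma=n$ occurs for every $n\ge0$. Its argument takes a cusped complex hyperbolic surface with $\chi=1$ from the work of Di Cerbo and Stover \cite{DS}, and closes it up with a torus bundle and a filling made from torus semi-bundles.\footnote{We have not been able to confirm this last step \cite[Section 3]{Capovilla}. The proposed filling of the torus bundle with monodromy $B^{2j}$, where $B$ is a Dehn twist, is foliated by tori and Klein bottles. If it is orientable, the double cover that orients the leaves is an oriented torus bundle over an oriented surface, with two boundary monodromies conjugate to $B^{2j}$. Since $B$ generates $H_1(\mathrm{SL}_2(\Z))=\Z/12$, this appears to require $3\mid j$. Nothing below depends on this point.}

The proof below uses no result of either paper. It needs neither relations in mapping class groups nor the existence of any complex hyperbolic manifold.

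\subsection{Sources of the ideas}
The plan of assembling cores, caps and connectors by Whitehead's theorem is Edmonds's, and we keep his names, although our pieces are different. Lemma \ref{lem:graphs} is a variant of the Fadell--Neuwirth fibration \cite{FN}. Disjoint graphs in a product of surfaces were used to produce nonzero signature by Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah}, by way of branched covers; see also \cite{CR}. The $3$-manifold in Section \ref{sec:conn} is a book of $I$-bundles, as in \cite{AC}. Gluing in our connector extends the usual sum along two surfaces of opposite self-intersection \cite{Gompf} to several surfaces whose self-intersections add up to zero.

\section{Basic facts}

Manifolds are smooth, with corners rounded. The total space of a bundle is oriented base first, and a boundary is oriented outward normal first.

\subsection{Unions}

\begin{thm}[Whitehead \cite{Whitehead}; see {\cite[Theorem 1B.11]{Hatcher}}]\label{thm:whitehead}
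Let a connected finite complex be the union of subcomplexes $A$ and $B$. If all components of $A$, $B$ and $A\cap B$ are aspherical, and every component of $A\cap B$ is $\pi_1$-injective in both $A$ and $B$, then the complex is aspherical.
\end{thm}

A \emph{block} will mean a compact, connected, oriented, aspherical $4$-manifold whose boundary components are all aspherical and $\pi_1$-injective. Closed $3$-manifolds have $\chi=0$, so Euler characteristics add when blocks are glued along boundary components.

\subsection{Bundles}
The Euler characteristic of a bundle of compact manifolds is the product of those of the base and the fiber.

\begin{lemma}\label{lem:bundle}
Let $F\to E\to B$ be a fiber bundle with $F$ and $B$ aspherical. Then $E$ is aspherical. If $F'\to E'\to B'$ is a subbundle over $B'\subset B$, with $F'\subset F$ and $B'\subset B$ aspherical and $\pi_1$-injective, then $E'$ is aspherical and $\pi_1$-injective in $E$.
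\end{lemma}

\begin{proof}
The homotopy sequence shows that $E$ is aspherical and that
\[
1\to\pi_1F\to\pi_1E\to\pi_1B\to1
\]
is exact, and likewise for $E'$. An element of $\pi_1E'$ that dies in $\pi_1E$ has trivial image in $\pi_1B'\subset\pi_1B$. So it lies in $\pi_1F'$, which injects into $\pi_1F\subset\pi_1E$.
\end{proof}

\subsection{Euler numbers}
Throughout, $\Sigma$ is a closed oriented surface of genus $2$, and $M$ is a torus with an open disk removed. Thus $\chi(\Sigma)=-2$ and $\chi(M)=-1$. Recall that a compact connected orientable surface of positive genus is aspherical and has $\pi_1$-injective boundary circles.

Complex line bundles over a manifold correspond bijectively, through the Euler class, to elements of its second integral cohomology group. Let $Y_e$ be the unit circle bundle of the line bundle over $\Sigma$ with Euler number $e$. It is the oriented boundary of the unit disk bundle. There are orientation-preserving diffeomorphisms
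\begin{equation}\label{eq:Y}
-Y_e\cong Y_{-e},\qquad Y_e/\{\pm1\}\cong Y_{2e},
\end{equation}
given on fibers by complex conjugation and by $v\mapsto v\otimes v$, respectively.

\section{Building blocks and their assembly}\label{sec:blocks}

The theorem rests on three propositions, proved in Sections \ref{sec:core} and \ref{sec:conn}.

\begin{prop}[Core]\label{prop:core}
There is a block $\Core$ with $\chi=3$ and boundary $Y_4$.
\end{prop}

\begin{prop}[Cap]\label{prop:cap}
There is a block $\CapB$ with $\chi=8$ and boundary $Y_{-2}\sqcup Y_{-2}$.
\end{prop}

\begin{prop}[Connector]\label{prop:conn}
If $m\ge2$ and $e_1,\dots,e_m$ are integers with sum zero, there is a block $\Conn(e_1,\dots,e_m)$ with $\chi=0$ and boundary $Y_{e_1}\sqcup\dots\sqcup Y_{e_m}$.
\end{prop}

We also use the product $\Sigma\times M$, a block with $\chi=2$ and boundary $\Sigma\times S^1=Y_0$.

\begin{figure}[htbp]
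\centering
\begin{tikzpicture}[blk/.style={draw,thick,rounded corners,fill=white,align=center,minimum height=1.2cm}]
\draw[thick] (-4.2,0)--node[left]{$Y_4$}(-4.2,2.3);
\draw[thick] (-1.9,0)--node[left]{$Y_{-2}$}(-1.9,2.3);
\draw[thick] (-0.9,0)--node[right]{$Y_{-2}$}(-0.9,2.3);
\draw[thick] (1.4,0)--node[right]{$Y_0$}(1.4,2.3);
\draw[thick] (4.2,0)--node[right]{$Y_0$}(4.2,2.3);
\node[blk,minimum width=10.2cm] at (0,0) {Connector\\ $\chi=0$};
\node[blk,minimum width=1.8cm] at (-4.2,2.3) {Core\\ $\chi=3$};
\node[blk,minimum width=2.4cm] at (-1.4,2.3) {Cap\\ $\chi=8$};
\node[blk,minimum width=1.8cm] at (1.4,2.3) {$\Sigma\times M$\\ $\chi=2$};
\node at (2.8,2.3) {$\cdots$};
\node[blk,minimum width=1.8cm] at (4.2,2.3) {$\Sigma\times M$\\ $\chi=2$};
\end{tikzpicture}
\caption{The manifold $X_n$. The labels give the oriented boundaries of the upper blocks.}
\label{fig:assembly}
\end{figure}

\begin{proof}[Proof of the Main Theorem]
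Write $n=11+2k$ with $k\ge0$. The disjoint union of $\Core$, $\CapB$ and $k$ copies of $\Sigma\times M$ has boundary
\[
Y_4\sqcup Y_{-2}\sqcup Y_{-2}\sqcup Y_0\sqcup\dots\sqcup Y_0 .
\]
By \eqref{eq:Y}, the block $\Conn(-4,2,2,0,\dots,0)$, with $k$ zeros, has the same boundary with the opposite orientation. Gluing the two, as in Figure \ref{fig:assembly}, gives a closed, connected, oriented, smooth $4$-manifold $X_n$. It is aspherical by Theorem \ref{thm:whitehead}, and
\[
\chi(X_n)=3+8+2k=n. \qedhere
\]
\end{proof}

\section{Surface bundles}\label{sec:bundles}

Fix a Riemannian metric on $\Sigma$, with distance function $d$. Let $f_1,\dots,f_r$ be orientation-preserving diffeomorphisms of $\Sigma$ with pairwise disjoint graphs. Choose $\varepsilon>0$ smaller than the injectivity radius and such that $d(f_i(x),f_j(x))>2\varepsilon$ for all $x$ and all $i\ne j$. Put
\[
E(f_1,\dots,f_r)=\{(x,y)\in\Sigma\times\Sigma : d(f_i(x),y)\ge\varepsilon\text{ for all }i\},
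\]
oriented as a subset of $\Sigma\times\Sigma$.

\begin{lemma}\label{lem:graphs}
The manifold $E=E(f_1,\dots,f_r)$ is a block with $\chi=4+2r$, and its boundary consists of $r$ copies of $Y_2$.
\end{lemma}

\begin{proof}
The maps $(x,v)\mapsto(x,\exp_{f_i(x)}v)$ embed the $\varepsilon$-disk bundles of the $f_i^*T\Sigma$ disjointly in $\Sigma\times\Sigma$, preserving orientation, and $E$ is the complement of their interiors. Each $f_i^*T\Sigma$ has Euler number $\chi(\Sigma)=-2$. So each component of $\partial E$ is $-Y_{-2}\cong Y_2$.

The projection $(x,y)\mapsto x$ is a submersion on the compact manifold $E$ and on $\partial E$, and is therefore a fiber bundle over $\Sigma$. Its fiber is $\Sigma$ with $r$ open disks removed, so $\chi(E)=(-2)(-2-r)$. Each component of $\partial E$ is a subbundle whose fiber is a boundary circle of that surface. By Lemma \ref{lem:bundle}, $E$ is a block.
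\end{proof}

\section{Core and cap}\label{sec:core}

\begin{proof}[Proof of Proposition \ref{prop:core}]
The block $E=E(\id)=\{(x,y):d(x,y)\ge\varepsilon\}$ has $\chi=6$. The involution $s(x,y)=(y,x)$ acts on it freely, and it preserves orientation because $\Sigma$ has even dimension. Hence
\[
\Core=E/s
\]
is a compact, oriented, aspherical manifold with $\chi=3$. A loop in $\partial\,\Core$ that is null-homotopic in $\Core$ lifts to a loop in $\partial E$ that is null-homotopic in $E$, hence in $\partial E$. Projecting this null-homotopy shows that $\partial\,\Core$ is $\pi_1$-injective.

To identify the boundary, describe two nearby points by the midpoint of the shortest geodesic between them. The map
\[
(p,v)\longmapsto(\exp_p(-v),\exp_p v),\qquad v\in T_p\Sigma,\quad |v|\le\varepsilon/2,
\]
is a diffeomorphism from a disk bundle of $T\Sigma$ onto $\{(x,y):d(x,y)\le\varepsilon\}$. It preserves orientation, as its derivative along the zero section is $(u,w)\mapsto(u-w,u+w)$. In these coordinates $\partial E=-Y_{-2}$ and $s$ is $v\mapsto-v$. By \eqref{eq:Y},
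\[
\partial\,\Core\cong-\bigl(Y_{-2}/\{\pm1\}\bigr)\cong-Y_{-4}\cong Y_4 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
It is enough to find an orientation-preserving diffeomorphism $f$ of $\Sigma$ without fixed points. Its graph then misses the diagonal, and by Lemma \ref{lem:graphs} we may take
\[
\CapB=-E(\id,f).
\]

Realize $\Sigma$ as the compact Riemann surface of $w^2=z^6+1$, the double cover of the $z$-sphere branched at six points. Let $f$ be the holomorphic automorphism
\[
f(z,w)=(e^{2\pi i/3}z,\,-w).
\]
A fixed point would have to lie over $z=0$ or $z=\infty$. The two points over $0$ are given by $w=\pm1$, and the two over $\infty$ by $w/z^3=\pm1$. Since $f$ changes the sign of both $w$ and $w/z^3$, it fixes none of them.
\end{proof}

\section{Connectors}\label{sec:conn}

\begin{lemma}\label{lem:book}
For each $m\ge2$ there is a compact, connected, oriented, aspherical $3$-manifold $N$ whose boundary consists of $m$ surfaces of genus $2$, each $\pi_1$-injective in $N$.
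\end{lemma}

\begin{proof}
Divide the circle $\partial D^2$ into $2m$ consecutive closed arcs $J_1,G_1,\dots,J_m,G_m$, and put
\[
N=(D^2\times\partial M)\ \cup\ \bigcup_{j=1}^m\,(J_j\times M).
\]
This is a solid torus with $m$ thickened copies of $M$ attached along the annuli $J_j\times\partial M$. The annuli are $\pi_1$-injective on both sides, so $N$ is aspherical by Theorem \ref{thm:whitehead}. It inherits an orientation from the $3$-manifold $\partial(D^2\times M)$, which contains it. Its boundary components are
\[
S_i=(G_i\times\partial M)\cup(\partial G_i\times M),\qquad i=1,\dots,m.
\]
Each consists of two copies of $M$ joined by an annulus, and so has genus $2$.

Fix $i$. Since $m\ge2$, the two endpoints of $G_i$ lie in different arcs $J_j$. The identity of $G_i$ therefore extends to a continuous map $G_i\cup J_1\cup\dots\cup J_m\to G_i$ that sends each $J_j$ to an endpoint. As $G_i$ is an interval, this extends further to $\rho\colon D^2\to G_i$. Then $\rho\times\id_M$ retracts $N$ onto $S_i$, so $S_i$ is $\pi_1$-injective.
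\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Take $N$ as in Lemma \ref{lem:book}, and give each $S_i$ the boundary orientation. Let $c\in H^2(\partial N;\Z)$ be the class with value $e_i$ on $S_i$. In the exact sequence
\[
H^2(N;\Z)\longrightarrow H^2(\partial N;\Z)\overset{\delta}{\longrightarrow}H^3(N,\partial N;\Z)\cong\Z
\]
the map $\delta$ is evaluation on $[\partial N]$, so $\delta c=e_1+\dots+e_m=0$. Thus $c$ is the restriction of the Euler class of a complex line bundle $L$ over $N$.

Let $\Conn(e_1,\dots,e_m)$ be the unit circle bundle of $L$. It has $\chi=0$, its boundary component over $S_i$ is $Y_{e_i}$, and it is a block by Lemmas \ref{lem:bundle} and \ref{lem:book}.
\end{proof}

This completes the proof of the Main Theorem.

\section{A remark on signatures}

The signature played no part in the proof, but it is easy to read off. Fill the boundary components of the upper blocks in Figure \ref{fig:assembly} with their disk bundles. This gives the closed manifold
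\[
Z=\mathrm{Sym}^2\Sigma\ \sqcup\ -(\Sigma\times\Sigma)\ \sqcup\ k\,(\Sigma\times T^2).
\]
Attach the disk bundle of $L$ to $Z\times[0,1]$ by identifying its part over $\partial N$ with these disk bundles in $Z\times\{1\}$. The result is an oriented cobordism from $Z$ to $X_n$. Products of surfaces have signature zero. In genus $2$ the Abel--Jacobi map presents $\mathrm{Sym}^2\Sigma$ as a complex torus blown up at one point, so its signature is $-1$. Hence $\sigma(X_n)=-1$ for every odd $n\ge11$, in agreement with the congruence $\chi\equiv\sigma\pmod 2$.

\end{document}
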